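\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Many-body phase boundary of an attractive Bose gas in a rotating
toroidal trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase boundary of $N\gg1$ attractive bosons in a rotating
ring beyond the mean-field and Bogoliubov approximations, keeping all modes
and controlling all errors. The uniform phase extends past the mean-field
boundary by an amount of order $1/N$, which we find in closed form. Angular
momentum then enters one unit at a time, at frequencies which we also find.
Where the mean-field plateau of the circulation closes, the true plateau has
a width of order $N^{-1/3}$, and the spectrum converges to that of a planar
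quartic oscillator whose coupling is $4/7$ of the three-mode value.
\end{abstract}

\maketitle

Atoms in a narrow toroidal trap form one of the simplest systems in which
superfluidity competes with self-binding. A weakly interacting cloud spreads
around the ring and has a quantized circulation. A sufficiently attractive
one forms a bright soliton, like those seen in elongated traps \cite{sol}.
Since attractive clouds collapse unless their atom number $N$ is modest, it
is natural to ask how this competition is decided at finite $N$.

Kanamoto {\it et al.} \cite{Ueda2} and Kavoulakis \cite{Kav} found that in a
torus with angular frequency $2\Omega$ the gas is uniform for
$\gamma>-1/2+2(\Omega-J)^2$. Here $\gamma$ is the dimensionless coupling and
$J$ is the integer closest to $\Omega$. Reference \cite{Kav} obtained this
boundary from three plane waves, both variationally and with a Bogoliubov
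transformation. These methods describe the limit $N\to\infty$. The second
one fails at the tip of the boundary, $\gamma=-1/2$ and $\Omega=J$, where it
gives an infinite depletion.

At the tip, numerical diagonalization shows a gap of order $N^{-1/3}$
\cite{Ueda}. The three-mode model reduces there to a quartic oscillator
\cite{Zin,Pan}, and Ref.~\cite{Pan} has argued that the other modes decouple
for large $N$. The finite ring has also been studied with the Bethe ansatz
\cite{Bethe}, and for a tightly bound soliton the angular momentum is known
to grow in unit steps \cite{Nal}. Rigorous versions of Bogoliubov theory
\cite{Sei,LNSS,NS} determine the levels up to terms that vanish as
$N\to\infty$. This does not decide the present problem, because on the
boundary infinitely many Bogoliubov levels coincide. The $1/N$ expansion of
Ref.~\cite{BPS} assumes a bounded interaction of positive type, for which
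there is no such transition.

In this study we solve the problem near the boundary for the untruncated
Hamiltonian. For fixed $-1/2<\gamma<0$ we prove that the uniform phase is
the interval $|\Omega-J|<\Omega_1$, where, with $w=\sqrt{1+2\gamma}$,
\begin{equation}
2\Omega_1=w+\frac AN+O(N^{-2}),\qquad
A=\frac{|\gamma|}{w}\left[\frac{3w-1}{2}
+\sum_{k=1}^\infty\left(\frac{k}{\sqrt{k^2+2\gamma}}-1\right)\right].
\label{main}
\end{equation}
We also find the subsequent level crossings, and we follow all of them
through the tip, where we obtain the low-lying spectrum and the depletion.
It turns out that the higher modes do not decouple there. We first treat the
mean-field energy, in order to exclude states far from the uniform one, and
then we diagonalize the Hamiltonian among the remaining states.

Consider $N$ bosons of mass $M$ on a ring of radius $R_0$, with energies in
units of $\hbar^2/2MR_0^2$ as in Ref.~\cite{Kav}. Let $c_l$ annihilate an
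atom of angular momentum $l$, let $\psi=\sum_lc_le^{il\theta}$, and let a bar
denote the average over $\theta$. In the rotating frame the Hamiltonian is
\begin{equation}
H_\Omega=H-2\Omega L+N\Omega^2,\qquad
H=K+\frac{\gamma}{2N}\,\overline{\psi^{\dagger2}\psi^2},
\end{equation}
where $K=\sum l^2c_l^\dagger c_l$ and $L=\sum l\,c_l^\dagger c_l$. The shift
$l\to l+J$ and the reflection $l\to-l$ allow us to take $J=0$ and
$\Omega\ge0$. We call $E_\ell=E_{-\ell}$ the lowest eigenvalue of $H$ with
$L=\ell$. The uniform phase is the range of $\Omega$ in which the ground
state has $L=0$. At its edge two values of $L$ are degenerate, so that an
arbitrarily weak anisotropy can break the rotational symmetry. This is the
criterion used in Ref.~\cite{Kav}.

In the mean-field approximation the $c_l$ are numbers with $\sum|c_l|^2=1$.
On the boundary we have $2\Omega=w$ and $-\gamma=g\equiv(1-w^2)/2$, with
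$0\le w<1$. The energy per particle, measured from that of the uniform
state, is then
\begin{equation}
\Delta\epsilon=\sum_l(l^2-wl)|c_l|^2-g\sum_{k\ge1}|\rho_k|^2,\qquad
\rho_k=\sum_lc_{l-k}^*c_l .
\end{equation}
We need to know that $\Delta\epsilon>0$ for every other order parameter,
however distant. For $j\ge1$ put $p_j=\sum_{l\ge j}|c_l|^2$ and
$q_j=\sum_{l\le-j}|c_l|^2$. The first sum in $\Delta\epsilon$ equals
$\sum_j[(2j-1-w)p_j+(2j-1+w)q_j]$. Splitting the sum in $\rho_k$ at $l=j$
and using the Cauchy--Schwarz inequality, we get
\begin{equation}
|\rho_{2j-1}|\le\sqrt{p_j(1-q_j)}+\sqrt{q_j(1-p_j)},\qquad
|\rho_{2j}|\le\sqrt{p_jq_j}+\sqrt{p_{j+1}}+\sqrt{q_{j+1}}.
\end{equation}
Since $1/g=1/(1-w)+1/(1+w)\ge2$, the same inequality gives
\begin{equation}
g|\rho_{2j-1}|^2\le(1-w)p_j+(1+w)q_j-2p_jq_j,\qquad
g|\rho_{2j}|^2\le\tfrac32(p_jq_j+p_{j+1}+q_{j+1}).
\end{equation}
Summing over $j$ we find
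\begin{equation}
\Delta\epsilon\ge\tfrac12(p_1q_1+p_2+q_2).
\label{mf}
\end{equation}
The right side vanishes only if, besides $l=0$, just one of the modes
$l=\pm1$ is occupied. If its occupancy is $x$, then
$\Delta\epsilon=(1\mp w)x-gx(1-x)$, which is positive for $x>0$ because
$g<1-w$. The uniform state is therefore the only global minimum, even on the
boundary. This strengthens the quartic case of Theorem II.1(i) of
Ref.~\cite{DELL}, which has $(\overline{|\psi|^4})^{1/2}-1$ in place of the
larger quantity $(\overline{|\psi|^4}-1)/2=\sum_{k\ge1}|\rho_k|^2$.

We now turn to the many-body problem. We let $N\to\infty$ with
$\gamma\to\gamma_*\in[-1/2,0)$, which includes the case of fixed $\gamma$.
We distinguish two regimes, and define in each of them parameters $w$,
$\beta$ and $\tau$:
\begin{align}
\text{I:}&\quad N^{2/3}(1+2\gamma)\to+\infty,&&
w=\beta=\sqrt{1+2\gamma},&&\tau=0;\nonumber\\
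\text{II:}&\quad N^{2/3}(1+2\gamma)\to s\in\mathbb R,&&
w=0,\quad\beta=N^{-1/3},&&\tau=(1+2\gamma)/2.
\end{align}
The relevant energy scale will be $\varepsilon=1/(N\beta^2)$. It tends to
zero, and for large $N$ we have $1/N\le\varepsilon\le\beta$ and
$|\tau|\le C\varepsilon\beta$. Here and below $C$ stands for constants
independent of $N$, and a subscript shows their dependence on auxiliary
parameters. Inequalities between operators refer to expectation values, and
$\av{\cdot}$ is taken in a normalized state $\Psi$.

Following Ref.~\cite{LNSS}, we label states by the occupancies of the modes
$k\ne0$ alone. Calling their annihilation operators $a_k$, we have
$c_k^\dagger c_0=a_k^\dagger\sqrt{N-n}$, where $n=\sum a_k^\dagger a_k\le N$.
With $\phi=\sum a_ke^{ik\theta}$ and $S=\overline{\phi^2}$, the Hamiltonian
is exactly
\begin{align}
H&=\tfrac\gamma2(N-1)+H_2+N^{-1/2}H_3+N^{-1}H_4+R,\label{exp}\\
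H_2&=K+\gamma n+\tfrac\gamma2(S+S^\dagger),\qquad
H_3=\gamma\,\overline{\phi^{\dagger2}\phi}+{\rm h.c.},\nonumber\\
H_4&=\tfrac\gamma2\left[\overline{\phi^{\dagger2}\phi^2}-3n^2+n
-S^\dagger(n+\tfrac12)-(n+\tfrac12)S\right],\nonumber\\
R&=\frac{\gamma}{2N}S^\dagger r_2
+\frac{\gamma}{\sqrt N}\,\overline{\phi^{\dagger2}\phi}\,r_3+{\rm h.c.}
\nonumber
\end{align}
Here $r_2=\sqrt{(N-n)(N-n-1)}-(N-n-\frac12)$ and $r_3=\sqrt{1-n/N}-1$. For
$n\le N/2$ they obey $|r_2|\le C/N$ and $|r_3|\le n/N$.

We call the modes $k=\pm1$ soft and the others hard, and we write $\phi_h$,
$n_h$, $K_h$, $L_h$ for the hard parts of $\phi$, $n$, $K$, $L$. The hard
part of $H_2$ is diagonalized by
\begin{equation}
a_k=u_kb_k+v_kb_{-k}^\dagger,\qquad u_k\pm v_k=\sigma_k^{\mp1/2},\qquad
\sigma_k=\sqrt{1+2\gamma/k^2}.
\label{bog}
\end{equation}
This transformation is singular for the soft modes at the tip. For them we
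use instead
\begin{equation}
X=a_1+a_{-1}^\dagger,\qquad\Pi=a_1-a_{-1}^\dagger,\qquad D=\Pi-wX .
\end{equation}
Both $X$ and $\Pi$ commute with their adjoints, and
$m\equiv a_1^\dagger a_1+a_{-1}^\dagger a_{-1}+1=(|X|^2+|\Pi|^2)/2$. The
soft part of $H_2$ is $[|\Pi|^2+(1+2\gamma)|X|^2]/2-1-\gamma$. Subtracting
$E_B=\frac\gamma2(N-1)+w-1-\gamma+\sum_{k\ge2}(k^2\sigma_k-k^2-\gamma)$, we
obtain
\begin{gather}
\cH\equiv H-wL-E_B=h+\tau|X|^2+G+N^{-1/2}H_3+N^{-1}H_4+R,\\
h=\tfrac12DD^\dagger,\qquad
G=\sum_{|k|\ge2}(k^2\sigma_k-wk)\,b_k^\dagger b_k .\nonumber
\end{gather}
We denote the lowest level of $\cH$ with $L=\ell$ by
$\cE_\ell=E_\ell-w\ell-E_B$. Let $P$ project on the vacuum of the hard
quasiparticles, and let $Q=1-P$. From $k^2\sigma_k-wk\ge k^2/2$,
$v_k=O(k^{-2})$ and $\Pi=D+wX$ we have
\begin{equation}
G\ge2Q,\qquad\pm L_h\le G,\qquad K_h+1\le C(G+1),\qquad
|\Pi|^2\le4h+2w^2|X|^2 .
\label{basic}
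\end{equation}

Let us first exclude a macroscopic depletion. For $\lambda\ge1$ the
Cauchy--Schwarz inequality gives
$\psi^\dagger\psi\le(K+\lambda^2N)\sum_l(l^2+\lambda^2)^{-1}$ at each
$\theta$. Hence $\overline{\psi^{\dagger2}\psi^2}\le CN(K/\lambda+\lambda N)$,
and a large $\lambda$ yields
\begin{equation}
K+1\le2\cH+CN .
\label{kin}
\end{equation}
We claim that for each $0<\alpha<1/2$ there is a $d_\alpha>0$ such that, for
large $N$,
\begin{equation}
\av{\cH}\ge2d_\alpha N\quad\text{in all states with }n\ge\alpha N/2 .
\label{macro}
\end{equation}
Otherwise there is a sequence of such states with $\limsup\av{\cH}/N\le0$.
By Eq.~(\ref{kin}) their kinetic energy per particle is bounded, so a
subsequence of their one-body density matrices converges in trace norm. The
quantum de Finetti theorem \cite{LNR} states that then, along a further
subsequence, each $j$-body density matrix converges in trace norm to
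$\int|u^{\otimes j}\rangle\langle u^{\otimes j}|\,d\mu(u)$, where $\mu$ is a
probability measure on normalized order parameters. The one-body energy is
lower semicontinuous. The interaction energy converges, because the bound
with large $\lambda$ makes the contribution of high momenta uniformly small.
Thus $\int\Delta\epsilon\,d\mu\le0$, and $\mu$ is concentrated on the uniform
state. This means $\av n/N\to0$, a contradiction.

For $n\le\alpha N$ we compare $\cH$ with a simpler operator. We have
$a_1=[(1+w)X+D]/2$ and $a_{-1}^\dagger=[(1-w)X-D]/2$. For a quadratic
operator $O$, let $O^0$ be what remains when $D$, $D^\dagger$ and the hard
modes are dropped. Thus $n^0=(1+w^2)|X|^2/2$ and $S^0=(1-w^2)|X|^2/2$. The
same rule turns the quartic part of $H_4$ into $\kappa_0|X|^4$. Dropping $D$
and $D^\dagger$ in the terms of $H_3$ with exactly one hard operator gives an
operator $V$. Explicitly,
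\begin{gather}
\kappa_0=\frac\gamma2\left[\frac{(1-w^2)^2}{8}-1-w^2\right],\nonumber\\
V=X^2(g_+b_2^\dagger+g_-b_{-2})+{\rm h.c.},\qquad
g_\pm=\frac{\gamma\,(3-w^2\pm2w\sigma_2)}{4\sqrt{\sigma_2}} .
\end{gather}
Define
\begin{equation}
\cM=h+\tau|X|^2+G+\frac{V}{\sqrt N}+\frac{\kappa_0}{N}|X|^4,\qquad
Y=h+G+\frac{|X|^4}{N}.
\end{equation}
Our central estimate is
\begin{equation}
|\av{\cH-\cM}|\le C\sqrt\alpha\,\av Y+C_\alpha/N
\quad\text{in all states with }n\le\alpha N .
\label{key}
\end{equation}
Its constants remain bounded at the tip, and it requires no gap in the soft
modes.

To prove it, put $F=\av{|X|^4}\le N\av Y$ and
\begin{equation}
Z(\Psi)=\|(n+1)^{1/2}(K_h+1)^{1/2}\Psi\|^2+\|m^{1/2}D^\dagger\Psi\|^2 .
\end{equation}
The projector $P$ commutes with the soft operators, and $(n_h+1)(K_h+1)$ has
a bounded mean in the hard vacuum. The first term of $Z(P\Psi)$ is therefore
at most $C\av m$, and $Z(P\Psi)\le CZ(\Psi)$. In the first term of
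$Z=Z(\Psi)$ we may replace $n$ by $\min(n,\alpha N)$ and then split
$\Psi=P\Psi+Q\Psi$. In the second term $m\le\alpha N+2$. With
Eq.~(\ref{basic}) this gives $Z\le C\alpha N\av{h+G}+C\av m$. Since
$m\le2h+\frac32|X|^2$ and $|X|^2\le\alpha|X|^4+1/\alpha$, we find
\begin{equation}
Z/N\le C\alpha\av Y+C/(\alpha N).
\label{Z}
\end{equation}

Next, for any vector $\Psi$,
\begin{equation}
\overline{\|(O-O^0)\Psi\|^2}\le CZ(\Psi),
\label{quad}
\end{equation}
if $O$ is a product of two soft operators, or one of $\phi^2$, $S$, $n$. In
the first case $O-O^0$ consists of a constant and of soft operators
multiplied on the right by $D^\dagger$ or $D$. The terms with $D^\dagger$ are
bounded by the definition of $Z$. So are those with $D$, because
$D^\dagger mD-DmD^\dagger$ is only quadratic in the soft operators, and is
at most $Cm$. For $\phi^2$ and $S$ the additional part is
$\phi_h(2\phi-\phi_h)$. As $\phi_h^\dagger\phi_h\le CK_h$ at each $\theta$,
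its contribution is at most $C\av{nK_h}$. For $n$ we use $n_h^2\le nK_h$.
Now $\av{H_4}$ is a sum of scalar products among the vectors $\phi^2\Psi$,
$S\Psi$, $n\Psi$ and $\Psi$, and $\|\Psi\|^2\le Z$. Equation (\ref{quad})
thus gives
\begin{gather}
|\av{H_4}-\kappa_0F|\le C(Z+\sqrt{ZF}),\nonumber\\
|\av R|\le\frac{C}{N^2}\|S\Psi\|+\frac{C}{N^{3/2}}\|n^{3/2}\Psi\|\,
\av{\overline{\phi^{\dagger2}\phi^2}}^{1/2}\le C\sqrt\alpha\,\frac{F+Z}{N}.
\label{quart}
\end{gather}

It remains to bound $W=H_3-V$. Conservation of angular momentum forces every
term of $H_3$ to contain a hard operator. For any two vectors,
\begin{equation}
|\langle\Phi|W|\Psi\rangle|\le C\|(K_h+1)^{1/2}\Phi\|\,Z(\Psi)^{1/2}.
\label{W}
\end{equation}
Indeed, in a term with one hard operator we let this operator act on $\Phi$
and use Eq.~(\ref{quad}). In the other terms the soft operator, if there is
one, acts on $\Psi$ and costs a factor $m^{1/2}$. The hard creation
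operators act on $\Phi$ and the hard annihilation operators on $\Psi$. We
bound them by $\overline{\phi_h^\dagger\phi_h}=n_h\le K_h$ and
$\overline{\phi_h^{\dagger2}\phi_h^2}\le Cn_hK_h$. Each term changes $n_h$ by
a fixed amount, so a factor $(n_h+1)^{1/2}$ may be moved from one vector to
the other, and Eq.~(\ref{W}) follows. Moreover $PWP=0$, since the hard factor
of each term is either odd or carries angular momentum $\pm1$. Therefore
\begin{equation}
|\av W|\le|\langle Q\Psi|W|\Psi\rangle|+|\langle Q\Psi|W|P\Psi\rangle|
\le C\sqrt{\av GZ}.
\label{cub}
\end{equation}
By Eqs.~(\ref{quart}) and (\ref{cub}) the left side of Eq.~(\ref{key}) is at
most $C\sqrt\alpha\av Y+CZ/(\sqrt\alpha N)$, and Eq.~(\ref{Z}) completes the
proof.

Because $X$ commutes with $X^\dagger$, we can complete the square in
$b_{\pm2}$. This changes $\kappa_0$ into
$\kappa_0-\sum_\pm g_\pm^2/(4\sigma_2\mp2w)$. In the limit $N\to\infty$ we
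have $4\sigma_2^2=3+w^2$, and so
$3-w^2\pm2w\sigma_2=(4\sigma_2\mp2w)(\sigma_2\pm w)$. The coefficient then
tends to
\begin{equation}
\kappa=\left[\tfrac14\gamma_*^3-\gamma_*(1+\gamma_*)\right]
-\tfrac14\gamma_*^2(2+\gamma_*)=-\tfrac12\gamma_*(2+3\gamma_*)>0 .
\label{kappa}
\end{equation}
Given a small $\delta>0$, we choose $\alpha$ so that $C\sqrt\alpha\le\delta$
in Eq.~(\ref{key}), and we use only $(1-2\delta)G$ to complete the square.
For $n\le\alpha N$ the result is $\cH\ge\cM_\delta-C_\delta/N$, where
\begin{equation}
\cM_\delta=(1-\delta)h+\tau|X|^2+(\kappa-C\delta)|X|^4/N+\delta G .
\end{equation}
We regard $\cM_\delta$ as an operator on the whole Fock space of the $a_k$.

To join the two ranges of $n$ we localize as in Ref.~\cite{LNSS}. Take smooth
functions $f_1,f_2$ of $n/\alpha N$ with $f_1^2+f_2^2=1$, such that $f_1=0$
for $n\ge\alpha N$ and $f_2=0$ for $n\le\alpha N/2$. If $\Psi_n$ is the
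component of $\Psi$ with a given $n$, then
\begin{equation}
\av{\cH}-\sum_i\av{f_i\cH f_i}=\frac12\sum_{i,n,n'}[f_i(n)-f_i(n')]^2
\langle\Psi_{n'}|\cH|\Psi_n\rangle .
\end{equation}
Only $|n-n'|=1,2$ contribute. Since $\overline{\phi^{\dagger2}\phi^2}\le CnK$
and $n\le N$, the right side is at most $C\av{K+1}/(\alpha N)^2$ in modulus.
By Eq.~(\ref{kin}) this is at most $C_\alpha/N$ when
$\av{\cH}\le d_\alpha N$. The map $\Psi\mapsto(f_1\Psi,f_2\Psi)$ preserves
the norm and $L$, and the second component obeys Eq.~(\ref{macro}). The
min-max principle therefore gives, in each sector of $L$ and for every level
of $\cH$ not exceeding $d_\alpha N$,
\begin{equation}
(j\text{th level of }\cH)\ge(j\text{th level of }\cM_\delta)-C_\delta/N ,
\label{low}
\end{equation}
with $C_\delta$ independent of $j$ and of the sector.

We can now calculate $\cE_\ell$ for fixed $\ell\ge0$, starting with
$\gamma_*>-1/2$. Equation (\ref{bog}) then applies to the soft modes as well,
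with $\sigma_1=w$, and $h=2w\,b_{-1}^\dagger b_{-1}$. The only zero mode of
$h+G$ with $L=\ell$ is the state $|\ell\rangle$ with $\ell$ quasiparticles in
the mode $k=1$. Since $\cM_\delta\ge\delta(h+G)$, Eq.~(\ref{low}) shows that
all levels of $\cH$ in this sector, except the lowest, stay above a positive
constant.

This justifies perturbation theory, as follows. Expanding the square roots in
$R$ gives a series in $N^{-1/2}$ whose terms are those of Eq.~(\ref{exp})
multiplied by polynomials in $n$. Let ${\cal D}_\pm$ be the spaces in which
$\|(K+1)^{\pm1/2}(n+1)^p\Phi\|$ is finite for all $p$. Every term maps
${\cal D}_+$ into ${\cal D}_-$, because
$\overline{\phi^{\dagger2}\phi^2}\le CnK$. The transformation (\ref{bog})
preserves both spaces: its generator has coefficients $O(k^{-2})$, so its
commutator with $(K+1)(n+1)^{2p}$ is bounded by a multiple of that operator,
for any real $p$. On the complement of $|\ell\rangle$ in the sector we have
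$1+\sum k^2b_k^\dagger b_k\le C_\ell(h+G)$, so $(h+G)^{-1}$ maps
${\cal D}_-$ back into ${\cal D}_+$. The Rayleigh--Schr\"odinger series thus
exists to any order $q$. Removing the part with $n>N/2$, which is smaller
than any power of $1/N$, we get a state $\Phi$ and an energy $\cE$ with
$\|(K+1)^{-1/2}(\cH-\cE)\Phi\|=O(N^{-(q+1)/2})$. By Eq.~(\ref{kin}) and the
spectral theorem there is a level within $O(N^{-q/2})$ of $\cE$, and it can
only be the lowest one. Odd orders vanish, since they change the parity of
$n$. Hence $\cE_\ell$ has an asymptotic expansion to all orders in $1/N$,
which begins with
\begin{equation}
N\cE_\ell=\langle\ell|H_4|\ell\rangle
-\langle\ell|H_3(h+G)^{-1}H_3|\ell\rangle+O(1/N).
\label{pt}
\end{equation}

For the first term put $\nu_k=v_k^2$ and $\mu_k=u_kv_k$, and let $\nu$ and
$\mu$ be their sums over $k\neq0$. Wick's theorem gives
\begin{equation}
\langle0|H_4|0\rangle=\frac\gamma2\Big[\mu^2-\nu^2-2\nu\mu-2\nu-\mu
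-\sum_k(3\nu_k^2+3\mu_k^2+4\nu_k\mu_k)\Big].
\end{equation}
When $H_4$ is normal ordered in the $b_k$, the coefficient $A_4$ of
$b_1^\dagger b_1$ is the first variation of this expression under
$\delta\nu_1=u_1^2$, $\delta\nu_{-1}=v_1^2$, $\delta\mu_{\pm1}=u_1v_1$. The
coefficient of $b_1^{\dagger2}b_1^2$ is $\kappa_0/w^2$, because
$X=(b_1+b_{-1}^\dagger)/\sqrt w$ and $D$ does not contain $b_1$. Using
$(u_1\pm v_1)^2=w^{\mp1}$ we obtain
\begin{gather}
\langle\ell|H_4|\ell\rangle={\rm const}+A_4\ell
+\frac{\kappa_0}{w^2}\ell(\ell-1),\nonumber\\
A_4=-\frac\gamma w(\nu+\mu)-\frac{2\gamma^2\mu}{w}+\frac{\gamma}{2w}
-\frac{\gamma(5+w^4)}{4w^2}.
\label{A4}
\end{gather}

For the second term we write $H_3=\frac\gamma4\overline{\xi(\xi^2-\eta^2)}$
with $\xi=\phi+\phi^\dagger$ and $\eta=\phi-\phi^\dagger$. The ordering is
immaterial, since $\overline\phi=0$. Consider a product of three distinct
quasiparticle operators, which change $L$ by $k_1,k_2,k_3$ with
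$\sum k_i=0$. Put $z_i=\sigma_{k_i}$ for a creation operator and
$z_i=-\sigma_{k_i}$ for an annihilation operator. The energy denominator is
then $\sum k_i^2z_i$, and the coefficient of the product in $H_3$ is
\begin{equation}
\Gamma=\frac{\gamma\,(3-z_1z_2-z_2z_3-z_3z_1)}{2\sqrt{|z_1z_2z_3|}} .
\end{equation}
It is $\Gamma/2$ if two of the operators coincide. The relations
$k_i^2z_i^2=k_i^2+2\gamma$ and $\sum k_i^3=3k_1k_2k_3$ imply
\begin{equation}
\Big(\sum k_i^2z_i\Big)\Big(\sum k_iz_i\Big)
=k_1k_2k_3\,(3-z_1z_2-z_2z_3-z_3z_1),
\end{equation}
so that the denominator divides the vertex. Multiplying out, and using the
expression for $z_i^2$ once more, we find
\begin{equation}
T\equiv\frac{\Gamma^2}{\sum k_i^2z_i}=\frac{\gamma^2}{|z_1z_2z_3|}
\sum_{\rm cyclic}z_1\left(\frac1{k_2k_3}+\frac{\gamma}{2k_2^2k_3^2}\right).
\label{T}
\end{equation}

The processes that depend on $\ell$, and the weights with which their $T$
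enter Eq.~(\ref{pt}), are
\begin{align*}
&b_1b_{-k}^\dagger b_{k+1}^\dagger\ (k\ge1):\ \ \ell,&
&b_1^\dagger b_k^\dagger b_{-k-1}^\dagger\ (k\ge2):\ \ \ell+1,\\
&b_1^2b_2^\dagger:\ \ \tfrac14\ell(\ell-1),&
&b_1^{\dagger2}b_{-2}^\dagger:\ \ \tfrac14\ell(\ell-1)+\ell+\tfrac12 .
\end{align*}
They pair up so that the terms of Eq.~(\ref{T}) belonging to $b_1$ and
$b_1^\dagger$ cancel. The sum is ${\rm const}+A_3\ell+B_3\ell(\ell-1)$, with
$B_3=\gamma^2(2+\gamma)/4w^2$ and
\begin{align}
A_3&=\frac{2\gamma^2}{w}\sum_{k\ge1}\left[
\frac1{\sigma_k}\Big(\frac1k+\frac{\gamma}{2k^2}\Big)
-\frac1{\sigma_{k+1}}\Big(\frac1{k+1}-\frac{\gamma}{2(k+1)^2}\Big)\right]
\nonumber\\
&=\frac{\gamma^2(2-\gamma)}{w^2}-\frac{2\gamma^2\mu}{w}.
\end{align}
In the last step the terms $1/k\sigma_k$ telescope, and
$\gamma\sum_{k\ge1}1/(k^2\sigma_k)=-\mu$. Since
$\nu+\mu=\sum_{k\ge1}(1/\sigma_k-1)$ and $5+w^4+4\gamma(2-\gamma)=6w^2$, the
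difference $A_4-A_3$ is the constant $A$ of Eq.~(\ref{main}). Thus
\begin{equation}
E_\ell-E_0=w\ell+\frac1N\left[A\ell+\frac B2\ell(\ell-1)\right]+O(N^{-2}),
\qquad B=\frac{|\gamma|(2+3\gamma)}{1+2\gamma}.
\label{yrast}
\end{equation}
Both coefficients are positive. For $A$ it is enough to keep $k=1$ in
Eq.~(\ref{main}), because $3w/2+1/w\ge\sqrt6>3/2$.

Let us next consider $\gamma_*=-1/2$. Now $\beta\to0$, so $C_\delta/N$ is
negligible compared with $\varepsilon$, and Eq.~(\ref{kappa}) gives
$\kappa=7/32-3/32=1/8$. We represent the soft modes as a particle in a plane,
with $X=(x_1-ix_2)/\sqrt\beta$ and $|\Pi|^2=-\beta\nabla^2$. Its angular
momentum is $L_s=L-L_h$. With $r^2=x_1^2+x_2^2$, the operator
$h_{\rm eff}=h+\tau|X|^2+|X|^4/8N$ becomes
\begin{equation}
\frac{h_{\rm eff}}{\varepsilon}=
\begin{cases}
(\beta/\varepsilon)\left(-\frac12\nabla^2+\frac12r^2-L_s-1\right)+\frac18r^4
&\text{in regime I},\\[3pt]
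-\frac12\nabla^2+\frac12[s+o(1)]\,r^2+\frac18r^4&\text{in regime II}.
\end{cases}
\label{osc}
\end{equation}
The levels of $\cM_\delta$ of order $\varepsilon$ contain no hard
quasiparticle. They are those of Eq.~(\ref{osc}) with coefficients changed by
relative amounts $O(\delta)$. In regime I the factor
$\beta/\varepsilon\to\infty$ forces the lowest state with $L_s=\ell$ to
converge to $\varphi_\ell\propto(x_1+ix_2)^\ell e^{-r^2/2}$, while the other
levels lie far above $\varepsilon$. Fatou's lemma then bounds $\av{r^4}$ from
below, in the limit, by its value $(\ell+1)(\ell+2)$ in $\varphi_\ell$. In
both regimes Eq.~(\ref{low}) provides lower bounds on the levels of $\cH$.

For the upper bounds we use $\Phi=(1-N^{-1/2}G^{-1}V)\varphi$, where the hard
modes of $\varphi$ are in their vacuum. In regime I we take
$\varphi=\varphi_\ell$. In regime II we let $\varphi$ range over the span of
finitely many eigenfunctions of the limiting oscillator. The second term of
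$\Phi$ has squared norm $O(\varepsilon)$, and it contributes
$O(\varepsilon\beta)$ to the means of $h$, $\tau|X|^2$ and $|X|^4/N$. Hence
$\av{\cM}=\langle\varphi|h_{\rm eff}|\varphi\rangle+o(\varepsilon)$ and
$\av Y=O(\varepsilon)$. Since $\|(K+1)^{1/2}n^p\Phi\|=O(N^{(2p+1)/6})$ for
every $p$, the part of $\Phi$ with $n>\alpha N$ can be removed at a cost
smaller than any power of $1/N$, and Eq.~(\ref{key}) applies. The two bounds
meet when $N\to\infty$ and then $\delta\to0$:
\begin{equation}
\frac{\cE_\ell}{\varepsilon}\to\frac{(\ell+1)(\ell+2)}{8}\quad\text{(I)},
\qquad
\frac{\cE_\ell}{\varepsilon}\to e_\ell(s)\quad\text{(II)}.
\label{tip}
\end{equation}
Here $e_\ell(s)$ is the lowest level with angular momentum $\ell$ of
\begin{equation}
-\tfrac12\nabla^2+\tfrac12sr^2+\tfrac18r^4 .
\label{quartic}
\end{equation}
In regime II the same bounds show that each excited level of the sector
converges to the corresponding level of (\ref{quartic}). In regime I the
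result joins Eq.~(\ref{yrast}), because $w^2A\to1/2$ and $w^2B\to1/4$.

To order the level crossings we need the strict convexity of $e_\ell$ in
$\ell$. Results of this kind are known for Regge trajectories \cite{GM}; the
following argument covers $s<0$ as well. Write the positive radial function
as $\chi_\ell=r^\ell f_\ell(t)$ with $t=r^2$, so that
$-4tf_\ell''-4(\ell+1)f_\ell'+(st+t^2/4)f_\ell=2e_\ell f_\ell$. Then
$y=-2f_\ell'/f_\ell$ obeys
\begin{equation}
2ty'-ty^2+2(\ell+1)y+st+t^2/4=2e_\ell .
\end{equation}
Applying $t\,d/dt-1$, we see that $2(\ell+1)y=2e_\ell+t^2/4+2t^2y''$ wherever
$ty'=0$. Suppose that $y'<0$ on a maximal interval $(t_1,t_2)$. The interval
is bounded, since $f_\ell$ decays faster than any exponential and $y$ is thus
unbounded above. We have $t^2y''\le0$ at $t_1$ and $t^2y''\ge0$ at $t_2$, so
that $y(t_2)>y(t_1)$, which is absurd. Hence $y$ is nondecreasing and not
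constant.

Integrating the equation for $f_\ell$ against $t^{\ell\pm1}f_{\ell\pm1}$
shows that $e_{\ell+1}-e_\ell$ and $e_\ell-e_{\ell-1}$ are the averages of
$y$ with the weights $t^{\ell\pm1}f_{\ell\pm1}f_\ell$. The ratio of these
weights is $t\chi_{\ell+1}/\chi_{\ell-1}$. The Wronskian
$r(\chi_{\ell-1}\chi_{\ell+1}'-\chi_{\ell+1}\chi_{\ell-1}')$ vanishes at
$r=0$ and $r=\infty$, and its derivative has the sign of the decreasing
function $4\ell/r^2-2(e_{\ell+1}-e_{\ell-1})$. It is therefore positive, and
the ratio increases. The first average is then the larger one, that is,
$e_{\ell+1}-e_\ell>e_\ell-e_{\ell-1}$ for $\ell\ge1$. The centrifugal term
also gives $e_1>e_0$.

So far $\ell$ has been fixed, and we must still test stability against states
of arbitrarily large angular momentum. Fix a small $\delta$ and any
$\Lambda>1$. For $b>0$ we have $\pm L_s\le(|\Pi|^2/b+b|X|^2)/2$. Choosing
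$b=4\Lambda\beta$ and using Eq.~(\ref{basic}), we get for large $N$
\begin{equation}
\pm\Lambda\varepsilon L\le\tfrac12h+6\Lambda^2\varepsilon\beta|X|^2
+\Lambda\varepsilon G\le\cM_\delta+C_\Lambda\varepsilon ,
\end{equation}
where the last step uses $|X|^4/N=\varepsilon(\beta|X|^2)^2$. If
$\cE_\ell\le d_\alpha N$ we combine this with Eq.~(\ref{low}). If
$\cE_\ell>d_\alpha N$, Eq.~(\ref{kin}) gives
$|\ell|\le\av K\le C_\alpha\cE_\ell$. In either case
\begin{equation}
\cE_\ell\ge\varepsilon\,(\Lambda|\ell|-C_\Lambda)\quad\text{for all }\ell .
\end{equation}
Up to a constant the energy in the rotating frame is
$\cE_\ell-(2\Omega-w)\ell$, and $\cE_0=O(\varepsilon)$. For
$|2\Omega-w|\le(\Lambda-1)\varepsilon$ the ground state therefore lies in a
finite set of sectors which does not depend on $N$. On this set $E_\ell$ is
strictly convex, by Eqs.~(\ref{yrast}) and (\ref{tip}). The ground state thus
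changes from $\ell-1$ to $\ell$ at $\Omega_\ell=(E_\ell-E_{\ell-1})/2$. In
particular $E_\ell\ge E_0+2\Omega_1|\ell|$ for all $\ell$, which settles all
lower frequencies too.

Restoring $J$, we have proved the following. {\it For any fixed $\ell_0$ and
all sufficiently large $N$, the ground state is unique and has $L=NJ$ for
$|\Omega-J|<\Omega_1$. It is unique and has $L=NJ\pm\ell$ in the nonempty
intervals $\Omega_\ell<\pm(\Omega-J)<\Omega_{\ell+1}$, $1\le\ell\le\ell_0$,
where}
\begin{equation}
2\Omega_\ell=
\begin{cases}
\sqrt{1+2\gamma}+\dfrac{A+(\ell-1)B}{N}\,[1+o(1)]&\text{in regime I},\\[8pt]
N^{-1/3}\,[e_\ell(s)-e_{\ell-1}(s)+o(1)]&\text{in regime II}.
\end{cases}
\label{result}
\end{equation}
{\it For $\gamma_*>-1/2$ the error in the first line is $O(N^{-2})$.} Since
$A>0$, the uniform phase is wider than mean-field theory predicts. Since
$B>0$, the first state to cross has one extra unit of angular momentum. The
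states with two units, which were used in Ref.~\cite{Kav}, cross at the same
frequency only when $N=\infty$.

At $\gamma=-1/2$ the mean-field plateau has zero width. In contrast,
Eq.~(\ref{result}) and the known levels $2.345$ and $5.394$ of
$-\nabla^2+r^4$ \cite{Bell} give $\Omega_1\approx0.48\,N^{-1/3}$. The
three-mode model has $7/32$ in place of $1/8$ in (\ref{quartic}) \cite{Pan}.
It therefore overestimates every level spacing at this point by the factor
$(7/4)^{1/3}\approx1.2$, however large $N$ is. The correction comes entirely
from the modes $J\pm2$. This accounts for the numerical observation of
Ref.~\cite{Ueda} that these modes matter while higher ones hardly do. As a
check, the classical minimum of (\ref{quartic}) for $s<0$ corresponds to an
energy $-2(\gamma+1/2)^2$ per particle, in agreement with the expansion of
the elliptic solution in the same reference.

Finally, we evaluate the depletion $\Delta N=\av n$ in regime II. We add
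$\zeta N^{-2/3}n$ to $H$, which does not affect Eqs.~(\ref{kin}) and
(\ref{macro}). Since $n=|X|^2/2+h+n_h-1$, the new term shifts $s$ to
$s+\zeta$, up to a remainder bounded by $C_\zeta N^{-2/3}(Y+1)$. This
remainder is negligible in the derivation of Eq.~(\ref{tip}). Using the
unperturbed lowest state with $L=\ell$ as a trial state, we get
$\zeta N^{-1/3}\Delta N\ge e_\ell(s+\zeta)-e_\ell(s)+o(1)$. Letting
$N\to\infty$ and then $\zeta\to0$ from either side, we find
\begin{equation}
\Delta N=N^{1/3}\left[\frac{de_\ell}{ds}+o(1)\right].
\end{equation}
This replaces the divergence found in Refs.~\cite{Ueda2,Kav}. For large $s$,
where $e_0\approx\sqrt s$, it reduces to their result
$\Delta N\approx1/(2\sqrt{1+2\gamma})$.

In summary, we have located the boundary of the uniform phase of an
attractive Bose gas in a rotating torus, and any fixed number of the steps
that follow it, without truncating the Hamiltonian. Away from the tip the
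boundary is displaced by $A/2N$ and the steps have width $B/2N$. Near the tip
the steps, the spectrum and the depletion are governed by the oscillator
(\ref{quartic}). The results are asymptotic in $N$. They do not cover the
joint limit $\gamma\to0$, or the interior of the localized phase, where a
number of steps of order $N$ is involved.

\begin{thebibliography}{99}

\bibitem{sol} K.~E.~Strecker {\it et al.}, Nature (London) {\bf 417}, 150
(2002); L.~Khaykovich {\it et al.}, Science {\bf 296}, 1290 (2002).

\bibitem{Ueda2} R.~Kanamoto, H.~Saito, and M.~Ueda, Phys. Rev. A {\bf 68},
043619 (2003); cond-mat/0305307.

\bibitem{Kav} G.~M.~Kavoulakis, {\it Effectively attractive Bose-Einstein
condensates in a rotating toroidal trap}, cond-mat/0307175.

\bibitem{Ueda} R.~Kanamoto, H.~Saito, and M.~Ueda, Phys. Rev. A {\bf 67},
013608 (2003).

\bibitem{Zin} P.~Zi\'n, B.~Ole\'s, M.~Trippenbach, and K.~Sacha,
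arXiv:0804.0364.

\bibitem{Pan} M.~Panchenko, arXiv:1510.04535.

\bibitem{Bethe} K.~Sakmann, A.~I.~Streltsov, O.~E.~Alon, and L.~S.~Cederbaum,
Phys. Rev. A {\bf 72}, 033613 (2005); A.~G.~Sykes, P.~D.~Drummond, and
M.~J.~Davis, Phys. Rev. A {\bf 76}, 063620 (2007); L.~Piroli and
P.~Calabrese, Phys. Rev. A {\bf 94}, 053620 (2016).

\bibitem{Nal} P.~Naldesi {\it et al.}, SciPost Phys. {\bf 12}, 138 (2022);
for a review see J.~Polo {\it et al.}, arXiv:2410.17318.

\bibitem{Sei} R.~Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011).

\bibitem{LNSS} M.~Lewin, P.~T.~Nam, S.~Serfaty, and J.~P.~Solovej, Commun.
Pure Appl. Math. {\bf 68}, 413 (2015).

\bibitem{NS} P.~T.~Nam and R.~Seiringer, Arch. Ration. Mech. Anal. {\bf 215},
381 (2015).

\bibitem{BPS} L.~Bo{\ss}mann, S.~Petrat, and R.~Seiringer, Forum Math. Sigma
{\bf 9}, e28 (2021).

\bibitem{DELL} J.~Dolbeault, M.~J.~Esteban, A.~Laptev, and M.~Loss,
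{\it Magnetic rings}, J. Math. Phys. {\bf 59}, 051504 (2018).

\bibitem{LNR} M.~Lewin, P.~T.~Nam, and N.~Rougerie, Adv. Math. {\bf 254}, 570
(2014), Secs.~2 and 3. The argument for Eq.~(\ref{macro}) follows their
treatment of trapped bosons.

\bibitem{GM} H.~Grosse and A.~Martin, {\it Particle Physics and the
Schr\"odinger Equation} (Cambridge University Press, Cambridge, 1997).

\bibitem{Bell} S.~Bell, R.~Davidson, and P.~A.~Warsop, J. Phys. B {\bf 3},
113 (1970).

\end{thebibliography}
\end{document}
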